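\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf\Large Sidorenko's bound is never tight beyond three edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sidorenko proved in 1989 that a uniform hypergraph with $m$ edges has Tur\'an density at most $(m-2)/(m-1)$. For $m=3$ this is attained in every even uniformity. We show that for $m\ge4$ it is never attained, and is not even approached as the uniformity grows: the bound can be lowered by $c/m^3$, where $c>0$ is an absolute constant. This completes the determination of the equality cases of Sidorenko's inequality. It also gives $\pi(K_{r+1}^r)\le 1-1/r-\Omega(r^{-3})$ for all $r\ge3$, which improves the bound of Lu and Zhao for all large even $r\not\equiv4\pmod 6$.
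\end{abstract}

\section{Introduction}\label{SEC:Introduction}

An \emph{$r$-graph} $\mathcal H$ is a family of $r$-element subsets, called \emph{edges}, of a finite set $V(\mathcal H)$, and $|\mathcal H|$ is the number of its edges. For an $r$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest number of edges in an $r$-graph on $n$ vertices with no copy of $F$. The \emph{Tur\'an density} of $F$ is $\pi(F)\coloneqq\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom nr$. Few Tur\'an densities are known for $r\ge3$ (see the survey~\cite{Kee11}), and so it is useful to have bounds that depend only on simple parameters of $F$.

The most basic such bound is due to Sidorenko~\cite{Sid89}. If $F$ has $m\ge2$ edges, then, whatever its uniformity,
\begin{align}\label{equ:Sidorenko}
\pi(F)\le\frac{m-2}{m-1}.
\end{align}
This note determines when~\eqref{equ:Sidorenko} is tight.

The case $m=2$ is trivial, and the case $m=3$ was settled recently. An \emph{expanded triangle} is obtained from a triangle by replacing its vertices with disjoint sets of equal size. Frankl~\cite{Fra90} showed that expanded triangles have Tur\'an density $1/2$. Answering a question of Keevash~\cite{Kee05}, Hou--Liu--Zhang--Zhao--Zhu~\cite{HLZZZ25} proved that every other hypergraph with three edges has smaller Tur\'an density.

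For $m\ge4$, Keevash~\cite{Kee05} improved~\eqref{equ:Sidorenko} when $r=3$, and also when $m$ is large in terms of $r$. In the latter range, Chen--Hou--Liu~\cite{CHL26} have now proved the much stronger bound $\pi(F)\le1-c_rm^{-(r-1)/r}$, where $c_r>0$ depends on $r$. These results leave open the range in which $r$ is large compared with $m$, and there~\eqref{equ:Sidorenko} is close to the truth. Indeed, the complete $r$-graph $K_{r+1}^r$ has $m=r+1$ edges, and Pikhurko~\cite{Pik25} showed that $1-\pi(K_{r+1}^r)=O(1/r)$. Gao--Kuang--Pikhurko--Wang~\cite{GKPW26} sharpened this to $4/(r+2)$. Thus the quantity
\begin{align*}
\gamma_m\coloneqq\sup\left\{\pi(F)\colon\text{$F$ is a uniform hypergraph with exactly $m$ edges}\right\}
\end{align*}
satisfies $1-\frac4{m+1}\le\gamma_m\le1-\frac1{m-1}$. As far as we know, the upper bound has not been improved for any value of $m$. We improve it for every $m\ge 4$.

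\begin{theorem}\label{THM:main}
Let $m\ge4$ and $r\ge2$ be integers. Every $r$-graph $F$ with $m$ edges satisfies
\begin{align*}
\pi(F)\le\frac{m-2}{m-1}-\frac{10^{-11}}{m^3}.
\end{align*}
\end{theorem}

The constant $10^{-11}$ has not been optimized. The point is that the gap does not depend on $r$ and is polynomial in $m$. Combined with the results for three edges, Theorem~\ref{THM:main} gives all equality cases of~\eqref{equ:Sidorenko}.

\begin{corollary}\label{CORO:equality}
Let $F$ be a uniform hypergraph with $m\ge3$ edges and no isolated vertices. Then $\pi(F)=(m-2)/(m-1)$ if and only if $F$ is an expanded triangle.
\end{corollary}

Theorem~\ref{THM:main} also gives new information for complete hypergraphs. For $K_{r+1}^r$, inequality~\eqref{equ:Sidorenko} is the classical bound $1-1/r$ (see de Caen~\cite{Cae83}). For odd $r$, Chung--Lu~\cite{CL99} lowered it by $(1+o(1))r^{-2}$ using a parity argument. For even $r$, Lu--Zhao~\cite{LZ09} lowered it by an amount that depends on the least prime factor $p$ of $r-1$. Their gain has order $r^{-3}$ if $p=3$, is $O(r^{-7})$ if $p\ge5$, and is superexponentially small if $r-1$ is prime. We obtain the order $r^{-3}$ with no arithmetic assumption.

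\begin{corollary}\label{CORO:complete}
For every integer $r\ge3$, we have $\pi(K_{r+1}^r)\le1-\frac1r-\frac{10^{-11}}{(r+1)^3}$.
\end{corollary}

Our proof follows the strategy of~\cite{HLZZZ25}. If the bound is nearly attained, then the links of the host hypergraph have a rigid structure, and the structures in different links turn out to be incompatible. In~\cite{HLZZZ25} the links are nearly odd-bipartite, and the contradiction comes from parity. Here the complements of suitable links are nearly disjoint unions of about $m-1$ cliques, and the contradiction is a robust form of Fisher's inequality for designs, proved by a spectral argument in the spirit of Bose~\cite{Bos49}. A closely related obstruction, for $3$-graphs whose links are $t$-partite or $K_{t+1}$-free, appears in the work of Hou--Hou--Liu--Zeng--Zhang~\cite{HHLZZ26}. Since we need estimates that are independent of $r$, we use no stability theorem as a black box.

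Section~\ref{SEC:prelim} collects the tools that we need. Theorem~\ref{THM:main} and its corollaries are proved in Section~\ref{SEC:Proof}, and Section~\ref{SEC:Remarks} poses two problems.

\section{Preliminaries}\label{SEC:prelim}

Every finite set carries the uniform probability measure. A \emph{homomorphism} from $F$ to $\mathcal H$ is a map $V(F)\to V(\mathcal H)$ that sends every edge onto an edge. The following is a standard consequence of supersaturation (see~\cite[Section~2]{Kee11}).

\begin{lemma}\label{LEMMA:hom}
For every $r$-graph $F$ and every $\varepsilon>0$, there is an $r$-graph $\mathcal H$ such that $r!|\mathcal H|/|V(\mathcal H)|^r\ge\pi(F)-\varepsilon$ and there is no homomorphism from $F$ to $\mathcal H$.
\end{lemma}

Let $g\colon V^r\to\{0,1\}$ be a symmetric function with mean $q>0$. For $0\le s\le r$, let $g_s\colon V^s\to[0,1]$ be obtained by averaging $g$ over $r-s$ of its arguments. Define
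\begin{align*}
v(s)\coloneqq\E(g_s-q)^2
\quad\text{and}\quad
\iota(s)\coloneqq\Pp\left[g(x)=1,\ g(x')=0\right],
\end{align*}
where $x\in V^r$ is uniformly random and $x'$ is obtained from $x$ by resampling $s$ fixed coordinates. The pairs $(x,x')$ and $(x',x)$ have the same distribution.

\begin{lemma}\label{LEMMA:basic}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{basic-a} We have $\iota(s)=\E\left[g_{r-s}(1-g_{r-s})\right]$, and both $v$ and $\iota$ are non-decreasing.
\item\label{basic-b} If $s+s'\le r$, then $\iota(s+s')\le\iota(s)+\iota(s')$.
\item\label{basic-c} If a random variable $a$ satisfies $\E(a-q)^2\le\delta q^2$, then $\E\left[a\one_{a<q/2}\right]\le2\delta q$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:basic}]
Given the $r-s$ common coordinates, $g(x)$ and $g(x')$ are independent with mean $g_{r-s}$. This gives the formula in~\ref{basic-a}, and hence $\iota(s)=q-q^2-v(r-s)$. The function $v$ is non-decreasing by Jensen's inequality, so $\iota$ is as well. For~\ref{basic-b}, resample the coordinates in two rounds and note that the value of $g$ must drop in one of them. For~\ref{basic-c}, Chebyshev's inequality gives $\Pp[a<q/2]\le4\delta$.
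\end{proof}

Let $\Omega$ be a finite set. We identify a kernel $K\colon\Omega^2\to\mathbb R$ with the operator $(Kf)(y)=\E_zK(y,z)f(z)$ on $L^2(\Omega)$. Then $\tr K=\E_yK(y,y)$, and the Hilbert--Schmidt norm is given by $\|K\|_{\HS}^2=\E_{y,z}K(y,z)^2$. It is at least the operator norm. For self-adjoint operators, $K\succeq K'$ means that $K-K'$ is positive semidefinite. Recall that $\tr(KK')\ge0$ whenever $K,K'\succeq0$. Every self-adjoint $K$ can be written as $K^+-K^-$, where $K^+,K^-\succeq0$ and $K^+K^-=0$.

\begin{lemma}\label{LEMMA:common-eigenvector}
Let $P,P'\succeq0$ and $q>0$. Suppose that some unit vector $\psi$ satisfies $\|P\psi-q\psi\|\le q/25$ and $\|P'\psi-q\psi\|\le q/25$. Then $\tr(PP')\ge q^2/2$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:common-eigenvector}]
Put $u\coloneqq P\psi$ and $u'\coloneqq P'\psi$. Then $\langle\psi,u\rangle$ and $\langle\psi,u'\rangle$ lie in $(0,1.04q]$, and $\langle u,u'\rangle\ge0.9q^2$. The Cauchy--Schwarz inequality for the form $\langle\cdot,P\cdot\rangle$ gives $\langle f,Pf\rangle\ge\langle f,u\rangle^2/\langle\psi,u\rangle$ for all $f$. In other words, $P\succeq(u\otimes u)/\langle\psi,u\rangle$, and the same holds for $P'$ and $u'$. Hence
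\[
\tr(PP')\ge\frac{\langle u,u'\rangle^2}{\langle\psi,u\rangle\langle\psi,u'\rangle}\ge\frac{0.81}{1.04^2}\,q^2\ge\frac{q^2}2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:Proof}

\subsection{Reduction}\label{SUBSEC:Reduction}

We first reduce Theorem~\ref{THM:main} to a statement about functions of three variables. Let $\Omega$ be a non-empty finite set, let $h\colon\Omega^3\to[0,1]$ be symmetric, and put $d(x,y)\coloneqq\E_zh(x,y,z)$. We call $h$ a \emph{$(q,\eta)$-design} if
\begin{align}
\E\,(d(x,y)-q)^2&\le\eta q^2,\tag{D1}\label{D1}\\
\E\,h(x,y,z)\bigl(1-h(x,y,z)\bigr)&\le\eta q,\tag{D2}\label{D2}\\
\E\,h(x,y,z)\,h(x,y,u)\bigl(1-h(x,z,u)\bigr)&\le\eta q^2.\tag{D3}\label{D3}
\end{align}
Informally, $h$ is nearly a $3$-graph, and a typical link is nearly a disjoint union of cliques of measure $q$.

\begin{theorem}\label{THM:design}
Let $0<q\le1/2$. If a $(q,\eta)$-design exists, then $\eta>10^{-6}q$.
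\end{theorem}

For the rest of this subsection, fix an $r$-graph $F=\{E_1,\dots,E_m\}$ with $m\ge4$, and an $r$-graph $\mathcal H$ on a set $V$ such that there is no homomorphism from $F$ to $\mathcal H$. Define $g\colon V^r\to\{0,1\}$ by letting $g(x_1,\dots,x_r)=0$ if and only if $\{x_1,\dots,x_r\}\in\mathcal H$. Its mean is $q=1-r!|\mathcal H|/|V|^r$. We assume that $q\le1/2$, and we use the notation $g_s$, $v$ and $\iota$ from Section~\ref{SEC:prelim}.

Let $\phi\colon V(F)\to V$ be a uniformly random map. We write $\phi(S)$ for the tuple of values of $\phi$ on a set $S$, and we let $B_i\coloneqq g(\phi(E_i))$. Conditioning on $\phi(E_i\cap E_j)$ gives
\begin{align}\label{equ:pair}
\E[B_iB_j]=q^2+v(|E_i\cap E_j|).
\end{align}

The first lemma is the second moment count behind~\eqref{equ:Sidorenko}, with the error terms kept. For complete hypergraphs, this count is also the starting point of~\cite{CL99,LZ09}.

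\begin{lemma}\label{LEMMA:four-edges}
Let $\delta\coloneqq48m^2\left(q-\frac1{m-1}\right)$. Then $\delta\ge0$, and the edges of $F$ can be relabeled so that, for all distinct $i,j,l\in[4]$,
\begin{align}\label{equ:four-edges}
v(|E_i\cap E_j|)\le\delta q^2
\quad\text{and}\quad
\E\left[B_iB_j(1-B_l)\right]\le\delta q^2.
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:four-edges}]
Let $X\coloneqq B_1+\dots+B_m$. Since $\phi$ is never a homomorphism, $1\le X\le m$. All sums below run over ordered tuples of distinct indices. We have $(X-1)(m-X)=mX-m-X(X-1)$ and $\E X=mq$, so~\eqref{equ:pair} gives
\begin{align*}
\E\left[(X-1)(m-X)\right]+\sum_{i,j}v(|E_i\cap E_j|)
=m(1-q)\bigl((m-1)q-1\bigr)\eqqcolon\Delta.
\end{align*}
Every term on the left is non-negative. Hence $q\ge1/(m-1)$ and $0\le48\Delta\le\delta$. Moreover,
\begin{align*}
\sum_{i,j}v(|E_i\cap E_j|)\le\Delta
\quad\text{and}\quad
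\sum_{i,j,l}\E\left[B_iB_j(1-B_l)\right]=\E\left[X(X-1)(m-X)\right]\le m\Delta.
\end{align*}
Relabel the edges uniformly at random. The left-hand sides in~\eqref{equ:four-edges} are non-negative, and their sum over the $12$ ordered pairs and $24$ ordered triples in $[4]$ has expectation at most
\begin{align*}
\frac{12\Delta}{m(m-1)}+\frac{24\Delta}{(m-1)(m-2)}\le\frac{48\Delta}{(m-1)^2}\le\delta q^2.
\end{align*}
So some labeling satisfies~\eqref{equ:four-edges}.
\end{proof}

The edges $E_1,\dots,E_4$ may overlap in an arbitrary pattern. The next lemma shows that they nevertheless behave like the four faces of a tetrahedron, with a loss that does not depend on $r$.

\begin{lemma}\label{LEMMA:to-design}
If~\eqref{equ:four-edges} holds for all distinct $i,j,l\in[4]$, then a $(q,1335\delta)$-design exists.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:to-design}]
Throughout this proof, all indices lie in $[4]$. Let $s$ be the maximum of $|E_l\setminus(E_i\cup E_j)|$ over distinct $i,j,l$. We first show that $g$ hardly notices the resampling of $s$ coordinates.

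\begin{claim}\label{CLAIM:insensitive}
We have $\iota(s)\le6\delta q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:insensitive}]
Choose $i,j,l$ attaining the maximum. Resample $\phi$ on $E_l\setminus(E_i\cup E_j)$, and let $B_l'$ be the new value of $B_l$. The triples $(B_i,B_j,B_l')$ and $(B_i,B_j,B_l)$ have the same distribution. Splitting according to the value of $B_j$, we obtain from~\eqref{equ:four-edges} that
\begin{align*}
\E\left[B_iB_l(1-B_l')\right]\le\E\left[B_iB_l(1-B_j)\right]+\E\left[B_iB_j(1-B_l')\right]\le2\delta q^2.
\end{align*}
Let $a\coloneqq g_{|E_i\cap E_l|}(\phi(E_i\cap E_l))$, so that $\E(a-q)^2\le\delta q^2$. Given $\phi(E_l)$ and the resampled values, $B_i$ has mean $a$. Hence $\E[aB_l(1-B_l')]\le2\delta q^2$. Given $\phi(E_i\cap E_l)$, the variable $B_l$ also has mean $a$. Therefore, by Lemma~\ref{LEMMA:basic}~\ref{basic-c},
\[
\iota(s)=\E\left[B_l(1-B_l')\right]
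\le\frac2q\,\E\left[aB_l(1-B_l')\right]+\E\left[a\one_{a<q/2}\right]\le6\delta q.\qedhere
\]
\end{proof}

Let $W\coloneqq E_1\cap E_2\cap E_3\cap E_4$. Let $S_i$ be the set of vertices that lie in all of the four edges except $E_i$, and let $O_l$ be the set of vertices of $E_l$ that lie in at most two of the four edges. Each vertex of $O_l$ misses two of the other three edges, so $|O_l|\le3s$. Since
\begin{align*}
r=|W|+\sum_{i\ne l}|S_i|+|O_l|\quad\text{for every }l,
\end{align*}
the difference $|S_l|-|O_l|$ does not depend on $l$. So the sizes of $S_1,\dots,S_4$ differ by at most $3s$. Let $k$ be the smallest of these sizes, and choose $k$-sets $T_i\subseteq S_i$. Define the \emph{core} of $E_l$ to be
\begin{align*}
K_l\coloneqq W\cup\bigcup_{i\ne l}T_i\subseteq E_l.
\end{align*}
The number $t\coloneqq|E_l\setminus K_l|=r-|W|-3k$ is the same for all $l$, and $t\le3s+3\cdot3s=12s$. By Lemma~\ref{LEMMA:basic} and Claim~\ref{CLAIM:insensitive},
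\begin{align}\label{equ:iota-t}
\iota(t)\le72\delta q.
\end{align}

Let $B_l^*$ be the value of $g$ at the tuple that agrees with $\phi$ on $K_l$ and has fresh random entries on $E_l\setminus K_l$. The fresh entries are chosen independently for different $l$.

\begin{claim}\label{CLAIM:replace}
Let $i\ne l$, let $A\in\{B_i,B_i^*\}$, and let $(C,C')$ be either $(B_l,B_l^*)$ or $(B_l^*,B_l)$. Then $\E[AC(1-C')]\le148\delta q^2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:replace}]
Put $S\coloneqq E_i\cap E_l$ if $A=B_i$, and $S\coloneqq K_i\cap E_l$ if $A=B_i^*$. Given $\phi(E_l)$ and the fresh entries used for $B_l^*$, the variable $A$ has mean $a\coloneqq g_{|S|}(\phi(S))$. Given $\phi(S)$, the variable $C$ has mean $b\coloneqq g_{|S'|}(\phi(S'))$, where $S'=S$ if $C=B_l$, and $S'=S\cap K_l$ otherwise. Both $S$ and $S'$ are subsets of $E_i\cap E_l$, and $v$ is non-decreasing. So $\E(a-q)^2$ and $\E(b-q)^2$ are at most $\delta q^2$. Since $\E[C(1-C')]=\iota(t)$, we have
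\begin{align*}
\E[AC(1-C')]=\E[aC(1-C')]\le2q\,\iota(t)+\E\left[ab\one_{a>2q}\right].
\end{align*}
If $a>2q$, then $a\le2|a-q|$ and $b\le|a-q|+|b-q|$. Hence the last expectation is at most $4\delta q^2$, by the Cauchy--Schwarz inequality. The claim now follows from~\eqref{equ:iota-t}.
\end{proof}

By considering the values of $B_1$, $B_2$ and $B_3$ in turn, we see that
\begin{align*}
B_1^*B_2^*(1-B_3^*)
&\le B_2^*B_1^*(1-B_1)+B_1B_2^*(1-B_2)\\
&\quad+B_1B_2(1-B_3)+B_1B_3(1-B_3^*).
\end{align*}
The third term is controlled by~\eqref{equ:four-edges}, and the other three by Claim~\ref{CLAIM:replace}. Thus
\begin{align}\label{equ:transitive}
\E\left[B_1^*B_2^*(1-B_3^*)\right]\le445\delta q^2.
\end{align}

Let $\Omega\coloneqq V^k$, which is a single point if $k=0$. For $\omega\in V^{|W|}$, define a symmetric function on $\Omega^3$ by $h_\omega(x,y,z)\coloneqq g_{r-t}(\omega,x,y,z)$. We average the left-hand sides of~\eqref{D1}--\eqref{D3} for $h_\omega$ over $\omega$.
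\begin{itemize}
\item For~\eqref{D1}, the average is $v(|W|+2k)$. This is at most $\delta q^2$, since $|W|+2k\le|E_1\cap E_2|$.
\item For~\eqref{D2}, the average is $\iota(t)\le72\delta q$, by Lemma~\ref{LEMMA:basic}~\ref{basic-a} and~\eqref{equ:iota-t}.
\item For~\eqref{D3}, put $(\omega,x,y,z,u)\coloneqq(\phi(W),\phi(T_4),\phi(T_3),\phi(T_2),\phi(T_1))$. Given these values, $B_1^*$, $B_2^*$ and $B_3^*$ are independent, with means $h_\omega(x,y,z)$, $h_\omega(x,y,u)$ and $h_\omega(x,z,u)$. So the average is at most $445\delta q^2$, by~\eqref{equ:transitive}.
\end{itemize}
Divide the three left-hand sides by $q^2$, $q$ and $q^2$, respectively, and add them. The sum has average at most $3\cdot445\delta$, so $h_\omega$ is a $(q,1335\delta)$-design for some $\omega$.
\end{proof}

We can now deduce the results of Section~\ref{SEC:Introduction} from Theorem~\ref{THM:design}.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
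Suppose that the theorem fails for $F$. By Lemma~\ref{LEMMA:hom}, we may choose $\mathcal H$ as above with
\begin{align*}
q<\frac1{m-1}+\frac{10^{-11}}{m^3}<\frac12.
\end{align*}
By Lemma~\ref{LEMMA:four-edges}, we have $q\ge1/(m-1)$, and~\eqref{equ:four-edges} holds with $\delta<48\cdot10^{-11}/m<48\cdot10^{-11}q$. Lemma~\ref{LEMMA:to-design} then gives a $(q,\eta)$-design with
\begin{align*}
\eta<1335\cdot48\cdot10^{-11}q<10^{-6}q,
\end{align*}
contrary to Theorem~\ref{THM:design}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{CORO:equality} and~\ref{CORO:complete}]
For $m\ge4$, equality in~\eqref{equ:Sidorenko} is impossible by Theorem~\ref{THM:main}. For $m=3$, it holds for expanded triangles by~\cite{Fra90}, and for no other $F$ by~\cite[Theorem~1.1 and Corollary~1.2]{HLZZZ25}. This proves Corollary~\ref{CORO:equality}. Corollary~\ref{CORO:complete} is the case $F=K_{r+1}^r$ of Theorem~\ref{THM:main}.
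\end{proof}

\subsection{Proof of Theorem~\ref{THM:design}}\label{SUBSEC:design}

We compare the links of two random points $x$ and $x'$, viewed as operators. Each link is nearly positive semidefinite. After the constant functions are projected out, the average of all links is nearly zero, so two typical links must be nearly orthogonal. On the other hand, the function $h(x,x',\cdot)$ gives an approximate eigenvector of both.

\begin{proof}[Proof of Theorem~\ref{THM:design}]
Suppose that $h\colon\Omega^3\to[0,1]$ is a $(q,\eta)$-design with $\eta\le10^{-6}q$. For $x\in\Omega$, let $A_x$ be the self-adjoint operator with kernel $h(x,\cdot,\cdot)$, and let $d_x\coloneqq d(x,\cdot)=A_x\one$.

\begin{claim}\label{CLAIM:negative-part}
We have $\E_x\|A_x^-\|_{\HS}^2\le4\eta q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:negative-part}]
Fix $x$, write $A\coloneqq A_x$, and put
\begin{align*}
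\beta_x\coloneqq\E_{y,z,u}\,h(x,y,z)h(x,y,u)\bigl(1-h(x,z,u)\bigr)=\E_yd_x(y)^2-\tr A^3.
\end{align*}
Let $D$ be the operator of multiplication by $d_x$, and let $L\coloneqq D-A$. Then $L\succeq0$, because $\langle f,Lf\rangle=\frac12\E_{y,z}h(x,y,z)(f(y)-f(z))^2$. The diagonal of the kernel of $A^2$ satisfies
\begin{align*}
A^2(y,y)=\E_zh(x,y,z)^2\le d_x(y),
\end{align*}
and hence $\tr(LA^2)=\tr(DA^2)-\tr A^3\le\beta_x$.

Let $\nu(y)\coloneqq(A^-)^2(y,y)$. Since $A^2\succeq(A^-)^2\succeq0$, we have $0\le\nu(y)\le d_x(y)$ and
\begin{align*}
\beta_x\ge\tr(LA^2)\ge\tr\bigl(L(A^-)^2\bigr)
=\E_y\left[d_x(y)\nu(y)\right]+\tr\bigl((A^-)^3\bigr)\ge\E_y\left[d_x(y)\nu(y)\right].
\end{align*}
Splitting according to whether $d_x(y)\ge q/2$, we obtain
\begin{align*}
\|A^-\|_{\HS}^2=\E_y\nu(y)\le\frac2q\beta_x+\E_y\left[d_x(y)\one_{d_x(y)<q/2}\right].
\end{align*}
Now average over $x$. The first term contributes at most $2\eta q$ by~\eqref{D3}. So does the second, by~\eqref{D1} and Lemma~\ref{LEMMA:basic}~\ref{basic-c}.
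\end{proof}

Let $\Pi$ be the orthogonal projection onto the functions of mean zero, and define $P_x\coloneqq\Pi A_x^+\Pi\succeq0$.

\begin{claim}\label{CLAIM:overlap-small}
We have $\E_{x,x'}\tr(P_xP_{x'})\le9\eta q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:overlap-small}]
The left-hand side equals $\|\E_xP_x\|_{\HS}^2$. As $h$ is symmetric, the operator $\E_xA_x$ has kernel $d$. Since $A_x^+=A_x+A_x^-$ and $\Pi$ annihilates constant kernels,
\begin{align*}
\E_xP_x=\Pi(d-q)\Pi+\Pi\left(\E_xA_x^-\right)\Pi.
\end{align*}
By~\eqref{D1} and Claim~\ref{CLAIM:negative-part}, this has Hilbert--Schmidt norm at most $\sqrt\eta\,q+2\sqrt{\eta q}\le3\sqrt{\eta q}$.
\end{proof}

For a pair $(x,x')\in\Omega^2$, write $\ell\coloneqq h(x,x',\cdot)$ and $\lambda\coloneqq\E\ell=d(x,x')$. Call the pair \emph{good} if
\begin{align}\label{equ:good-a}
(\lambda-q)^2\le16\eta q^2,\qquad\E\left[\ell(1-\ell)\right]\le16\eta q,
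\end{align}
and, for both $w\in\{x,x'\}$,
\begin{gather}
\|d_w-q\|^2\le16\eta q^2,\qquad\|A_w^-\|_{\HS}^2\le64\eta q,\label{equ:good-b}\\
\E_{y,z}\,\ell(z)\,|h(w,y,z)-\ell(y)|\le32\eta q^2.\label{equ:good-c}
\end{gather}

\begin{claim}\label{CLAIM:many-good}
At least half of all pairs are good.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:many-good}]
There are eight conditions. By Markov's inequality, it suffices to show that in each of them the mean of the left-hand side is at most $1/16$ of the right-hand side. For~\eqref{equ:good-a} and~\eqref{equ:good-b}, this follows from~\eqref{D1}, \eqref{D2} and Claim~\ref{CLAIM:negative-part}.

For~\eqref{equ:good-c}, we may assume that $w=x$. Since $|a-b|\le a(1-b)+b(1-a)$ for $a,b\in[0,1]$, the mean is at most
\begin{align*}
\E\,h(x,z,x')h(x,z,y)\bigl(1-h(x,x',y)\bigr)+\E\,h(x,x',z)h(x,x',y)\bigl(1-h(x,z,y)\bigr).
\end{align*}
Each of the two terms is at most $\eta q^2$ by~\eqref{D3}.
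\end{proof}

\begin{claim}\label{CLAIM:overlap-large}
Every good pair $(x,x')$ satisfies $\tr(P_xP_{x'})\ge q^2/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:overlap-large}]
By~\eqref{equ:good-a} and $\eta\le10^{-6}$, we have $|\lambda-q|\le q/100$. Let $f\coloneqq\Pi\ell=\ell-\lambda$. Using $q\le1/2$, we get
\begin{align}\label{equ:f-norm}
\|f\|^2=\lambda(1-\lambda)-\E\left[\ell(1-\ell)\right]\ge0.99q\cdot0.495-16\eta q\ge\frac q4.
\end{align}
Fix $w\in\{x,x'\}$ and let $e\coloneqq A_w\ell-\lambda\ell$, so that
\begin{align*}
e(y)=\E_z\,\ell(z)\bigl(h(w,y,z)-\ell(y)\bigr).
\end{align*}
Then $|e|\le\lambda$ everywhere, and $\E|e|\le32\eta q^2$ by~\eqref{equ:good-c}. Hence $\|e\|\le6\sqrt\eta\,q^{3/2}$. We have $A_wf=\lambda\ell+e-\lambda d_w$ and $\Pi f=f$, so
\begin{align*}
P_wf=\Pi A_wf+\Pi A_w^-f=\lambda f+\Pi e-\lambda\Pi(d_w-q)+\Pi A_w^-f.
\end{align*}
Together with~\eqref{equ:good-b}, this yields
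\begin{align*}
\|P_wf-\lambda f\|\le6\sqrt\eta\,q^{3/2}+5\sqrt\eta\,q^2+8\sqrt{\eta q}\,\|f\|.
\end{align*}
By~\eqref{equ:f-norm}, the unit vector $\psi\coloneqq f/\|f\|$ therefore satisfies
\begin{align*}
\|P_w\psi-\lambda\psi\|\le12\sqrt\eta\,q+10\sqrt\eta\,q^{3/2}+8\sqrt{\eta q}\le30\sqrt{\eta q}\le\frac{3q}{100}.
\end{align*}
Thus $\|P_w\psi-q\psi\|\le q/25$ for both $w\in\{x,x'\}$, and Lemma~\ref{LEMMA:common-eigenvector} applies.
\end{proof}

Since $\tr(P_xP_{x'})\ge0$ for every pair, Claims~\ref{CLAIM:many-good} and~\ref{CLAIM:overlap-large} give $\E_{x,x'}\tr(P_xP_{x'})\ge q^2/4$. By Claim~\ref{CLAIM:overlap-small}, we obtain $\eta\ge q/36$, which contradicts $\eta\le10^{-6}q$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}

Theorem~\ref{THM:design} is sharp up to the constant. Let $\Omega$ be the point set of a projective plane of order $n$, and let $h$ be the indicator function of the triples of distinct collinear points. Put $q\coloneqq(n-1)/|\Omega|$. Then $d(x,y)=q$ unless $x=y$, and the product in~\eqref{D3} vanishes unless $z=u$. It follows that $h$ is a $(q,\frac1{n-1})$-design, and $\frac1{n-1}\le7q$.

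So the exponent $3$ in Theorem~\ref{THM:main} cannot be improved by strengthening Theorem~\ref{THM:design}, and we do not know whether it is optimal. For $K_{r+1}^r$ with $r$ odd, the bound of Chung--Lu~\cite{CL99} remains stronger than Corollary~\ref{CORO:complete}. This suggests the following question.

\begin{problem}\label{PROB:square}
Is there an absolute constant $c>0$ such that $\gamma_m\le\frac{m-2}{m-1}-\frac c{m^2}$ for all $m\ge4$?
\end{problem}

The value of $\gamma_m$ remains unknown for every $m\ge4$. The proof of Lemma~\ref{LEMMA:to-design} shows that, close to Sidorenko's bound, four typical edges of $F$ behave like four edges of a complete hypergraph. It is natural to ask whether the complete hypergraph is in fact the worst case, as it is for $m=3$.

\begin{problem}\label{PROB:complete}
Is $\gamma_m=\pi(K_m^{m-1})$ for every $m\ge4$? In particular, does every uniform hypergraph with four edges have Tur\'an density at most $\pi(K_4^3)$?
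\end{problem}

\end{document}
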